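\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\rs}{\mathord{\restriction}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}

\title{Automorphisms of corona algebras, and null sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Coskey and Farah proved that, under the Continuum Hypothesis, the
  corona of a non-unital, $\sigma$-unital C*-algebra of cardinality
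  $2^{\aleph_0}$ has $2^{2^{\aleph_0}}$ automorphisms whenever the
  algebra is simple, is stable, or satisfies one of two more general
  conditions.  We give a short, self-contained proof that treats all
  four cases at once.  It uses the unitaries
  $\exp\bigl(i\sum_n x(n)(1-e_n)\bigr)$, where $(e_n)$ is an
  approximate unit and $x$ is a null sequence of reals.  Such a unitary
  commutes with a given element of the corona as soon as the support of
  $x$ is sparse enough.
\end{abstract}

\maketitle

\section{Introduction}

Brown, Douglas and Fillmore \cite{BDF} asked whether every automorphism
of the Calkin algebra is inner.  Phillips and Weaver \cite{PW} showed
that the answer is no under the Continuum Hypothesis (CH).  Farah
\cite{Fa11} simplified their argument, and also showed that a positive
answer is consistent.

The question has a counterpart for any non-unital C*-algebra $A$.
Write $M(A)$ for the multiplier algebra, $Q(A)=M(A)/A$ for the corona,
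and $\dot m$ for the image in $Q(A)$ of $m\in M(A)$.  For separable $A$,
Coskey and Farah \cite{CF} call an automorphism $\Phi$ of $Q(A)$
\emph{trivial} if the set $\{(a,b)\in M(A)^2:\Phi(\dot a)=\dot b\}$ is
Borel in the strict topology.  They conjectured that CH always yields
nontrivial automorphisms (see \cite{FGVV} for a survey of later work),
and they confirmed this for many algebras by means of the following
theorem.  Our purpose is to give it a simpler proof.

\begin{theorem}[{\cite[Theorem~1.4]{CF}}]
  \label{thm:main}
  Let $A$ be a non-unital, $\sigma$-unital C*-algebra which satisfies
  one of the following conditions:
  \begin{enumerate}
  \item $A$ is simple;
  \item $A$ is stable;
  \item $A\cong B\otimes C$ for some simple, non-unital $C$;
  \item some non-unital quotient of $A$ has a faithful irreducible
    representation.
  \end{enumerate}
  If CH holds and $|A|=2^{\aleph_0}$, then
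  $|\Aut(Q(A))|=2^{2^{\aleph_0}}$.
\end{theorem}

Here non-unital algebras are understood to be nonzero, and the tensor
product may carry any C*-norm.  (The assumption that $A$ is non-unital
is left implicit in \cite{CF}; without it the corona vanishes.)

As in \cite{CF}, less than CH is needed.  The statement
$\mathfrak d=\aleph_1$ says that there are $\aleph_1$ functions
$\NN\to\NN$ such that every function $\NN\to\NN$ is eventually dominated
by one of them.  From this alone we obtain $2^{\aleph_1}$ automorphisms,
whatever the cardinality of $A$.

\begin{corollary}
  \label{cor:main}
  Assume CH, or merely that $\mathfrak d=\aleph_1$ and
  $2^{\aleph_0}<2^{\aleph_1}$.  If $A$ is separable and non-unital and
  satisfies one of (1)--(4), then $Q(A)$ has a nontrivial automorphism.
\end{corollary}

Let us compare our argument with the earlier ones.  The proof in
\cite{CF} extends that of \cite[\S1]{Fa11}, which is also the basis for
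the textbook treatment of the Calkin algebra in \cite[\S17.1]{Fa19}.
It splits the corona into layers of nearly block-diagonal elements, and
acts on them by multipliers $\sum_n\lambda(n)r_n$, where
$\lambda\in\TT^\NN$ and the $r_n$ are the differences of an approximate
unit.  Coherence is measured by a family of pseudometrics on $\TT^\NN$,
and at limit stages sequences are spliced together along intervals,
with a correction of phase at each joint.  If the $r_n$ are not
projections then these multipliers need not be unitary, so the
estimates and the recursion have to be revisited in \cite[\S5]{CF}.

We record instead the \emph{increments} of the phase, as a real null
sequence $x$, and we put the approximate unit in the exponent:
\[
  u_x=\exp\Bigl(i\sum_n x(n)(1-e_n)\Bigr).
\]
Now $u_x$ is always unitary and $u_{x+y}=u_xu_y$, so projections play
no role.  Coherence becomes a condition on supports, and a limit stage
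consists of summing a series in $c_0$.  The layers, the pseudometrics,
the phase corrections and the second pass through the construction are
no longer needed.  Moreover, we require only that certain spaces
$r_jAr_l$ be nonzero.  This makes the norm estimates obtained in
\cite[\S6]{CF} from Kadison's transitivity theorem unnecessary.

The overall plan is not new.  A binary tree of locally inner
automorphisms appears in \cite{PW}.  Gluing commuting unitaries along a
dominating family, and making a half turn in many small steps, come
from \cite{Fa11} and \cite{CF}; the use of $2^{\aleph_0}<2^{\aleph_1}$
is credited in \cite{Fa11} to Geschke.  Vignati \cite{Vi} follows a
similar plan with homeomorphisms in place of unitaries.  The estimate in
Lemma~\ref{lem:fix} is a form of the familiar approximation of
multipliers by tridiagonal ones, which goes back to Elliott
\cite[proof of Theorem~3.1]{El}, and it is close in spirit to Arveson's
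quasicentral approximate units \cite{Ar}.  Our limit stage is a standard
argument of Mittag-Leffler type.  No result of these papers is used
below.

In Section~\ref{S.Build} we build a tree of null sequences.  In
Section~\ref{S.Main} we turn its branches into distinct automorphisms,
under a single hypothesis on $A$.  In Section~\ref{S.Algebras} we check
that hypothesis in cases (1)--(4) and deduce Theorem~\ref{thm:main} and
its corollary.

\section{A tree of null sequences}
\label{S.Build}

Let $c_0$ be the Banach space of real sequences converging to $0$.  We
write $Y\subset^*X$ if $Y\smallsetminus X$ is finite.

\begin{definition}
  For $Y\subset\NN$, let $V(Y)=\{x\in c_0:\supp x\subset^*Y\}$.
\end{definition}

Thus $V(Y)$ is a subgroup of $c_0$, membership in it is unaffected by
changing finitely many coordinates, and $Y\subset^*X$ implies
$V(Y)\subset V(X)$.  Below, $2^{<\omega_1}$ is the tree of binary
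sequences of countable ordinal length, ordered by extension
$\sqsubseteq$.

\begin{proposition}
  \label{prop:tree}
  Let $Y_\xi$, for $\xi<\omega_1$, be a $\subset^*$-decreasing sequence
  of subsets of $\NN$, and let $d_\xi\in V(Y_\xi)$.  Then there are
  $x_s\in c_0$, for $s\in2^{<\omega_1}$, such that whenever
  $\dom(s)=\xi$:
  \begin{enumerate}
  \item[(a)] $x_{s^\frown0}=x_s$ and $x_{s^\frown1}=x_s+d_\xi$;
  \item[(b)] $x_t-x_s\in V(Y_\xi)$ for all $t\sqsupseteq s$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Put $x_\emptyset=0$.  At successor stages use (a) as the definition;
  this preserves (b) because the groups $V(Y_\xi)$ decrease.

  Suppose $t$ has limit length.  Choose $\xi_0<\xi_1<\cdots$ cofinal in
  $\dom(t)$ and put $t_k=t\rs\xi_k$.  By changing finitely many
  coordinates of $x_{t_{k+1}}-x_{t_k}\in V(Y_{\xi_k})$ to zero, we
  obtain $z_k\in c_0$ with
  \[
    \norm{z_k}_\infty\leq2^{-k}\qquad\text{and}\qquad
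    \supp z_k\subset Y_{\xi_0}\cap\dots\cap Y_{\xi_k}.
  \]
  Let $x_t=x_{t_0}+\sum_kz_k$.  Apart from finitely many coordinates,
  $x_t-x_{t_k}$ equals $\sum_{l\geq k}z_l$, which is a null sequence
  supported in $Y_{\xi_k}$.  So (b) holds for $s=t_k$, and hence for
  every initial segment $s$ of $t$.
\end{proof}

We shall use sets $Y_\xi$ whose gaps grow quickly.

\begin{definition}
  Let $f\colon\NN\to\NN$.  An infinite set $\{n_0<n_1<\cdots\}$ is
  \emph{$f$-sparse} if $n_{k+1}\geq f(n_k)$ for all large $k$.
\end{definition}

Every infinite set has an $f$-sparse subset.  If $X$ is $f$-sparse, then
so is every infinite $Y\subset^*X$, and $X$ is also $g$-sparse for every
$g$ eventually dominated by $f$.

\section{From null sequences to automorphisms}
\label{S.Main}

Throughout this section, $A$ satisfies the following.

\begin{hypothesis}
  \label{hyp:A}
  There are an approximate unit $(e_n)_{n\in\NN}$ of positive
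  contractions in $A$ and an infinite set $J\subset\NN$ such that,
  writing $r_n=e_{n+1}-e_n$:
  \begin{itemize}
  \item $e_{n+1}e_n=e_n$ for all $n$; and
  \item $r_jAr_l\neq\{0\}$ for all $j,l\in J$.
  \end{itemize}
\end{hypothesis}

Each of Hypotheses~4.1 and~5.1 of \cite{CF} implies this one, with
$J=\NN$.

\begin{theorem}
  \label{thm:corona}
  If $\mathfrak d=\aleph_1$ and $A$ satisfies Hypothesis~\ref{hyp:A},
  then $Q(A)$ has at least $2^{\aleph_1}$ automorphisms.
\end{theorem}

We first set up the unitaries.  Since $e_ke_n=e_n$ for $k>n$, the $e_n$
commute, and
\begin{equation}
  \label{eq:r}
  e_nr_j=0\ \text{ if }n<j,\qquad
  e_nr_j=r_j\ \text{ if }n>j+1,\qquad
  r_jr_l=0\ \text{ if }|j-l|\geq2.
\end{equation}
We use two standard facts.  First, a bounded sequence $(m_k)$ in $M(A)$
converges strictly if $m_ke_n$ and $e_nm_k$ are eventually constant for
each $n$; strict limits of bounded sequences respect products, adjoints
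and upper bounds on the norm.  Second, if finitely many elements are
pairwise \emph{orthogonal}, meaning that $a^*b=ab^*=0$, then the norm of
their sum is the largest of their norms.

For $x\in c_0$ define
\[
  h_N(x)=\sum_{n<N}x(n)(1-e_n)\qquad\text{and}\qquad
  u_x=\lim_{N\to\infty}\exp(ih_N(x)).
\]
Because $(1-e_n)e_k=0$ for $n>k$, the limit exists strictly.  It is a
unitary in $M(A)$, and $u_{x+y}=u_xu_y$.  If $x$ has finite support then
$\dot u_x$ is a scalar.  Therefore
\[
  \alpha\colon c_0\to\Aut(Q(A)),\qquad\alpha_x=\Ad\dot u_x,
\]
is a group homomorphism, and changing finitely many coordinates of $x$
does not change $\alpha_x$.

Given $m\in M(A)$, the elements $me_n$ and $m^*e_n$ lie in $A$.  So we
may fix $f_m\colon\NN\to\NN$ such that
\[
  \norm{(1-e_k)me_n}\leq2^{-n}\quad\text{and}\quad
  \norm{(1-e_k)m^*e_n}\leq2^{-n}\qquad\text{for all }k\geq f_m(n).
\]
The proof of Theorem~\ref{thm:corona} rests on two lemmas.  The first
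says that a given element is fixed by all of $V(Y)$ once $Y$ is sparse
enough.  The second says that $V(Y)$ nevertheless moves something.

\begin{lemma}
  \label{lem:fix}
  If $Y$ is $f_m$-sparse and $x\in V(Y)$, then
  $\alpha_x(\dot m)=\dot m$.
\end{lemma}

\begin{proof}
  Write $Y=\{n_0<n_1<\cdots\}$ and $p_k=e_{n_k}$, and put
  $q_k=p_{k+1}-p_k=p_{k+1}(1-p_k)$.  For $k\geq1$ we have
  \[
    (1-p_k)mp_k=q_kmq_{k-1}+(1-p_{k+1})mp_k+p_{k+1}(1-p_k)mp_{k-1}.
  \]
  By sparseness, for large $k$ the last two terms have norm at most
  $2^{-k}$ and $2^{-k+1}$.  Since $q_kq_l=0$ for $|k-l|\geq2$, the terms
  $q_kmq_{k-1}$ with $k$ even are pairwise orthogonal, and so are those
  with $k$ odd.  They are bounded and $x(n_k)\to0$, so
  $\sum_kx(n_k)(1-p_k)mp_k$ converges in norm.  The same holds with
  $m^*$ in place of $m$.  As
  \[
    [1-p_k,m]=(1-p_k)mp_k-\bigl((1-p_k)m^*p_k\bigr)^*,
  \]
  we conclude that $\sum_nx(n)[1-e_n,m]$ converges in norm.

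  Let $\epsilon>0$.  Changing a long enough initial segment of $x$ to
  zero, we obtain $y$ such that $\norm{[h_N(y),m]}\leq\epsilon$ for all
  $N$.  For self-adjoint $h$ we have
  $\norm{e^{ih}me^{-ih}-m}\leq\norm{[h,m]}$, as one sees by
  differentiating $t\mapsto e^{ith}me^{-ith}$.  Taking $h=h_N(y)$ and
  passing to the strict limit gives $\norm{u_ymu_y^*-m}\leq\epsilon$.
  Since $\alpha_y=\alpha_x$, it follows that
  $\norm{\alpha_x(\dot m)-\dot m}\leq\epsilon$.
\end{proof}

\begin{lemma}
  \label{lem:move}
  For every infinite $Y\subset\NN$ there are $d\in V(Y)$ and
  $b\in M(A)$ such that $\alpha_d(\dot b)=-\dot b\neq0$.
\end{lemma}

\begin{proof}
  Choose $j_1<l_1<j_2<l_2<\cdots$ in $J$ so that $Y$ has a $k$-element
  subset $F_k$ lying strictly between $j_k+1$ and $l_k$.  Let $d$ equal
  $\pi/k$ on $F_k$, and $0$ off $\bigcup_kF_k$.  Then $d\in V(Y)$.  If
  $j$ is one of the numbers $j_k$ or $l_k$, then $d(j)=d(j+1)=0$, so
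  \eqref{eq:r} gives $u_dr_j=\exp\bigl(i\sum_{n<j}d(n)\bigr)r_j$.  That
  is,
  \[
    u_dr_{j_k}=(-1)^{k-1}r_{j_k}\qquad\text{and}\qquad
    u_dr_{l_k}=(-1)^kr_{l_k}.
  \]
  Pick $b_k\in r_{j_k}Ar_{l_k}$ of norm $1$.  Then
  $u_db_ku_d^*=-b_k$.

  By \eqref{eq:r} the $b_k$ are pairwise orthogonal, and
  $e_nb_k=b_ke_n=0$ once $j_k>n$.  Hence $b=\sum_kb_k$ converges
  strictly, and $u_dbu_d^*=-b$.  Finally, for $j_k>n$ the element
  $(1-e_n)bb_k^*=b_kb_k^*$ has norm $1$.  So $\norm{(1-e_n)b}\geq1$ for
  every $n$, and $b\notin A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corona}]
  Let $g_\xi$, for $\xi<\omega_1$, witness $\mathfrak d=\aleph_1$.  We
  choose $Y_\xi$, $d_\xi$ and $b_\xi$ by recursion.  At stage $\xi$
  there are only countably many earlier sets, so some infinite set is
  almost contained in all of them.  Thin it out to a set $Y_\xi$ which
  is $g_\xi$-sparse and, if $\xi=\eta+1$, also $f_{b_\eta}$-sparse.
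  Then let $d_\xi$ and $b_\xi$ be given by Lemma~\ref{lem:move} for
  $Y_\xi$.  Note that for each $m\in M(A)$, the set $Y_\xi$ is
  $f_m$-sparse for all large $\xi$.

  Let $x_s$ be as in Proposition~\ref{prop:tree}, and fix a branch
  $w\in2^{\omega_1}$.  If $Y_\xi$ is $f_m$-sparse and $\eta\geq\xi$,
  then (b) and Lemma~\ref{lem:fix} give
  $\alpha_{x_{w\rs\eta}}(\dot m)=\alpha_{x_{w\rs\xi}}(\dot m)$.  We may
  therefore define
  \[
    \Phi_w(\dot m)=\text{the eventual value of }
    \alpha_{x_{w\rs\xi}}(\dot m)\text{ as }\xi\to\omega_1.
  \]
  On any finite set, $\Phi_w$ agrees with $\alpha_{x_{w\rs\xi}}$ for all
  large $\xi$, so it is a $*$-homomorphism.  The same definition with
  $-x_{w\rs\xi}$ in place of $x_{w\rs\xi}$ gives its inverse.  Thus
  $\Phi_w\in\Aut(Q(A))$.

  Suppose that two branches $v$ and $w$ first differ at $\xi$, say
  $v\sqsupseteq s^\frown0$ and $w\sqsupseteq s^\frown1$ with
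  $\dom(s)=\xi$.  Since $Y_{\xi+1}$ is $f_{b_\xi}$-sparse, the eventual
  values at $\dot b_\xi$ are reached by stage $\xi+1$.  By (a),
  \[
    \Phi_w(\dot b_\xi)=\alpha_{x_s}\alpha_{d_\xi}(\dot b_\xi)
    =-\alpha_{x_s}(\dot b_\xi)=-\Phi_v(\dot b_\xi)\neq0.
  \]
  Hence $\Phi_v\neq\Phi_w$.
\end{proof}

\section{Algebras to which the construction applies}
\label{S.Algebras}

All four cases of Theorem~\ref{thm:main} follow from one criterion.

\begin{proposition}
  \label{prop:irr}
  Let $A$ be $\sigma$-unital, and suppose that $A$ has an irreducible
  representation $\rho$ such that $\rho(A)$ is non-unital.  Then $A$
  satisfies Hypothesis~\ref{hyp:A}.
\end{proposition}

\begin{proof}
  Let $a\in A$ be strictly positive.  Put $e_n=\phi_n(a)$, where
  $\phi_n$ is $0$ on $[0,2^{-n-1}]$, is $1$ on $[2^{-n},\infty)$, and is
  linear in between.  This is an approximate unit with
  $e_{n+1}e_n=e_n$.  The set $J=\{j:\rho(r_j)\neq0\}$ is infinite, since
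  otherwise $\rho(e_n)$ would be eventually constant and its eventual
  value would be a unit for $\rho(A)$.  For $j,l\in J$, irreducibility
  implies that the ranges of the operators in $\rho(Ar_l)$ span a dense
  subspace.  The operator $\rho(r_j)$ cannot annihilate this subspace,
  so $r_jAr_l\neq\{0\}$.
\end{proof}

\begin{proposition}
  \label{prop:cases}
  If $A$ is non-unital and satisfies one of (1)--(4), then $A$ has an
  irreducible representation with non-unital image.
\end{proposition}

\begin{proof}
  In case (4) this is the assumption, and in case (1) any irreducible
  representation will do.  Case (2) is the instance of (3) in which $C$
  is the algebra of compact operators.

  In case (3), take irreducible representations $\rho_B$ of $B$ and
  $\rho_C$ of $C$.  Then $\rho=\rho_B\otimes\rho_C$ is an irreducible
  representation of $A$.  If $(c_\lambda)$ is an approximate unit for
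  $C$, then $(1\otimes\rho_C(c_\lambda))T\to T$ in norm for every
  $T\in\rho(A)$.  A unit for $\rho(A)$ would be the identity operator,
  and would therefore force $\rho_C(c_\lambda)\to1$ in norm.  This is
  impossible, because $\rho_C(C)\cong C$ is non-unital.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  CH implies $\mathfrak d=\aleph_1$.  So by Propositions~\ref{prop:irr}
  and~\ref{prop:cases} and Theorem~\ref{thm:corona}, $Q(A)$ has at least
  $2^{\aleph_1}=2^{2^{\aleph_0}}$ automorphisms.  On the other hand, a
  multiplier $m$ is determined by the sequence $(me_n)\in A^\NN$.  Hence
  $|Q(A)|\leq2^{\aleph_0}$, and there are only $2^{2^{\aleph_0}}$ maps
  from $Q(A)$ to itself.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
  As above, $Q(A)$ has at least $2^{\aleph_1}>2^{\aleph_0}$
  automorphisms.  Since $A$ is separable, each ball of $M(A)$ is
  separable and metrizable in the strict topology.  It follows that
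  $M(A)^2$ has at most $2^{\aleph_0}$ Borel subsets, and so at most
  $2^{\aleph_0}$ automorphisms are trivial.
\end{proof}

Like those of \cite{PW,Fa11,CF}, the automorphisms $\Phi_w$ agree with
an inner automorphism on each separable subalgebra.  The method
therefore says nothing about abelian algebras, and it does not settle
the conjecture of Coskey and Farah in general.

\end{document}
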